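# Colouring $(P_5,W_4)$-free Graphs via the Clique-Width of their Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $(H_1,H_2)$-free if neither $H_1$ nor $H_2$ is isomorphic to one of its induced subgraphs. We prove that Colouring is polynomial-time solvable for $(P_5,W_4)$-free graphs, where $W_4$ is the wheel on five vertices. This settles one of the three cases left open in the classification of Colouring for two connected forbidden graphs on at most five vertices. The algorithm rests on a structural theorem: the imperfect $(P_5,W_4)$-free graphs with no clique cut-set have bounded clique-width. We also settle two open cases on the clique-width of graphs with no clique cut-set.

## 1 Introduction

The Colouring problem asks, for a graph $G$ and an integer $k$, whether $G$ has a proper colouring with at most $k$ colours. It is polynomial-time solvable on every class of bounded clique-width [14, 20]. Many natural classes contain all split graphs and so have unbounded clique-width. However, split graphs decompose completely along clique cut-sets, and Colouring reduces to graphs with no such cut-set [21]. It therefore suffices to bound the clique-width of those graphs. We use this approach for a class in which Colouring had remained open.

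**Terminology.** We write $P_r$, $C_r$ and $K_r$ for the path, cycle and complete graph on $r$ vertices, and $K_{r,s}$ for the complete bipartite graph. The disjoint union of $G$ and $H$ is $G+H$, the union of $r$ copies of $G$ is $rG$, and the complement of $G$ is $\overline G$. The *wheel* $W_4=\overline{P_1+2P_2}$ consists of a $C_4$ and a vertex adjacent to all four of its vertices. An *atom* is a connected graph that cannot be disconnected by deleting a clique. By the Strong Perfect Graph Theorem [3], a graph is *perfect* exactly when neither it nor its complement contains an induced odd cycle of length at least 5.

**Known Results on Colouring and Atoms.** For one forbidden graph the complexity of Colouring is known.

**Theorem 1 ([15]).** *Colouring is polynomial-time solvable for $H$-free graphs if $H$ is an induced subgraph of $P_4$ or $P_1+P_3$, and NP-complete otherwise.*

In particular, Colouring is NP-complete for $P_5$-free graphs, although it is polynomial-time solvable for them when $k$ is fixed [11]. A series of papers, including [13, 18, 19], has treated $(H_1,H_2)$-free graphs where $H_1$ and $H_2$ are connected and have at most five vertices. To our knowledge, three pairs remained open:
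$$(P_5,K_{2,3}),\qquad (P_5,\overline{2P_1+K_3}),\qquad (P_5,W_4).$$
The last case was open even with $2P_2$ in place of $P_5$ (see [7]). Polynomial-time algorithms were known for intersections of the open classes (see [9]). Char and Karthick [2] studied the structure of $(P_5,W_4)$-free atoms and proved that $\chi\le\frac32\omega$ for $(P_5,W_4)$-free graphs.

The following classes contain all split graphs, but have well-behaved atoms.

**Theorem 2 ([6, 8]).** *The $(C_4,P_6)$-free atoms and the $(2P_2,\overline{P_2+P_3})$-free atoms have bounded clique-width.*

Dabrowski, Masařík, Novotná, Paulusma and Rzążewski [6] decided whether $(H_1,H_2)$-free atoms have bounded clique-width in all but 18 cases.

**Our Results.** Our main result is the following.

**Theorem 3.** *Colouring is polynomial-time solvable for $(P_5,W_4)$-free graphs, and hence for $(2P_2,W_4)$-free graphs.*

We deduce it from a structural statement.

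**Theorem 4.** *The class of imperfect $(P_5,W_4)$-free atoms has bounded clique-width.*

We also settle two of the 18 cases of [6].

**Theorem 5.** *The $(P_2+P_3,W_4)$-free atoms and the $(3P_2,C_4)$-free atoms have unbounded clique-width.*

Some steps of our proof parallel the work of Brandstädt, Dabrowski, Huang and Paulusma [1] on $H$-free split graphs. They complement the clique of a split graph and study the resulting bipartite graph. They also use the forbidden graph to compare two vertices that have a common non-neighbour in the clique, and to force modules. We use the same complementation, and similar comparisons, inside graphs that are not split. We show that an imperfect atom falls into a bounded number of pieces that interact in a bounded way. The pieces that carry the difficulty are split graphs, or nearly so, and complementations reduce them to simple graphs.

The division into perfect and imperfect atoms follows Malyshev and Lobanova [19]. Classifying vertices by their neighbours on a $C_5$ or $\overline{C_7}$ is standard, and several of the elementary adjacency rules below have counterparts in [2].

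Section 2 collects the tools. Section 3 treats atoms containing $\overline{C_7}$ or $C_5$, and Section 4 derives Theorems 3–5.

## 2 Preliminaries

All graphs are finite and simple. A vertex $v\notin S$ is *complete* to a set $S$ if it is adjacent to all of $S$, *anti-complete* to $S$ if it is adjacent to none of $S$, and *mixed* on $S$ otherwise. A set is complete or anti-complete to $S$ if all its vertices are. Two adjacent vertices are *true twins* if no other vertex is mixed on them. A graph is $P_3$-free if and only if it is a disjoint union of cliques. We name a path by listing its vertices in order.

### 2.1 Clique-Width

The *clique-width* of a graph is the least number of labels with which it can be built by creating labelled vertices, taking disjoint unions, adding all edges between two different label classes, and renaming labels.

A *subgraph complementation* exchanges edges and non-edges inside a vertex set. A *bipartite complementation* does so between two disjoint vertex sets. Applying any of the following operations a bounded number of times to each graph of a class does not affect whether the class has bounded clique-width.

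**Fact 1.** Vertex deletion [16].

**Fact 2.** Subgraph complementation [12].

**Fact 3.** Bipartite complementation [12].

The next lemma is standard (see [4, 12]).

**Lemma 6.** *The clique-width of a graph is the maximum over its components, and it does not increase when we pass to an induced subgraph. Adding a true twin to a graph of clique-width $c$ gives clique-width at most $\max(c,2)$. All $P_4$-free graphs and all $2P_2$-free bipartite graphs have clique-width at most 3.*

Dabrowski, Dross and Paulusma [5] proved that $(K_3,P_1+2P_2)$-free graphs have bounded clique-width. By Fact 2, this can be stated as follows.

**Lemma 7 ([5]).** *The class of $(3P_1,W_4)$-free graphs has bounded clique-width.*

From now on, "bounded" means bounded by a constant independent of the graph. A pair $(P,Q)$ of disjoint vertex sets is *simple* if the vertices of $P$ have a bounded number of distinct neighbourhoods in $Q$. This property is symmetric, and it is preserved under taking subsets and unions of boundedly many sets.

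**Lemma 8.** *Suppose $V(G)$ is partitioned into a bounded number of sets, each inducing a graph of bounded clique-width, and every two of the sets form a simple pair. Then $G$ has bounded clique-width.*

*Proof.* The edges between the sets of a simple pair can be removed by a bounded number of bipartite complementations. Now apply Fact 3 and Lemma 6. ∎

### 2.2 Split Graphs and Common Neighbourhoods

The split graphs that we meet have no "special bull" in the sense of [1], so their clique-width is bounded by the results there. We include a direct proof.

**Lemma 9.** *Let $G$ be partitioned into a clique $K$ and an independent set $I$. Suppose that any two vertices of $I$ with a common non-neighbour in $K$ have the same neighbourhood. Then $G$ has bounded clique-width.*

*Proof.* Complement $K$, and apply a bipartite complementation between $K$ and $I$. Any two vertices of $I$ now have equal or disjoint neighbourhoods. So every component is a complete bipartite graph or a single vertex. Apply Facts 2 and 3. ∎

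**Lemma 10.** *Let $G$ be $(P_5,W_4)$-free.*

1. *The common neighbourhood of two non-adjacent vertices is $P_3$-free.*
2. *Let $u$ be anti-complete to a clique $K$, and let $x,x'$ be non-adjacent neighbours of $u$. If $x$ and $x'$ have a common non-neighbour in $K$, then they have the same neighbours in $K$.*
3. *Let $P,Q$ be disjoint independent sets. Suppose some vertex is complete to $P\cup Q$, and some vertex $u$ is complete to $P$ and anti-complete to $Q$. Then $(P,Q)$ is simple.*

*Proof.* (1) Such a $P_3$ would induce a $W_4$ with the two vertices.

(2) Let $k'\in K$ be a common non-neighbour. If $k\in K$ is adjacent to $x$ but not to $x'$, then $x'uxkk'$ is an induced $P_5$.

(3) An induced $2P_2$ between $P$ and $Q$ would form an induced $P_5$ with $u$. So the neighbourhoods in $Q$ of the vertices of $P$ are nested. If there were four distinct ones, the two largest would share two vertices. This gives an induced $C_4$ in $P\cup Q$, and hence an induced $W_4$. ∎

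## 3 Proofs of the Bounded Cases in Theorem 4

We begin with the shorter case.

**Theorem 11.** *The connected $(P_5,C_5,W_4)$-free graphs that have no true twins and contain an induced $\overline{C_7}$ have bounded clique-width.*

*Proof.* Let $G$ be such a graph, and let $u_0u_1\cdots u_6$ be an induced cycle of $\overline G$, with indices modulo 7. The graph $\overline G$ is $(\overline{P_5},C_5,P_1+2P_2)$-free.

Let $w$ be another vertex, and consider its neighbours on this cycle in $\overline G$. It does not have five consecutive non-neighbours, since that gives a $P_1+2P_2$. So the cyclic gaps between consecutive neighbours have length at most 5 and sum to 7. A gap of length 3 gives a $C_5$, and consecutive gaps of lengths 1 and 2 give a $\overline{P_5}$. If the neighbours are exactly $u_1,u_2,u_3$, then $\{w,u_2,u_4,u_5,u_0\}$ induces a $P_1+2P_2$. The remaining gap sequences are $(2,5)$, $(1,1,1,4)$ and $(1,\ldots,1)$. Thus, in $\overline G$, the vertex $w$ has 2, 4 or 7 neighbours on the cycle.

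In the first case $w$ can replace some $u_i$ on the cycle. The same count applies to the new cycle, and no two of the numbers $2,4,7$ differ by 1. So no vertex is mixed on $\{w,u_i\}$, and these are true twins in $G$, a contradiction.

We return to $G$. Every vertex outside $\{u_0,\ldots,u_6\}$ is either anti-complete to this set, or belongs to a set $D_i$ of vertices whose neighbours in it are exactly $u_{i-1},u_i,u_{i+1}$. If a vertex $t$ of the first kind is adjacent to $d\in D_0$, then $tdu_1u_4u_2$ is an induced $P_5$. By symmetry and connectivity, there are no vertices of the first kind.

The set $D_0$ is complete to $\{u_0,u_1\}$, so it is $P_3$-free by Lemma 10(1). Suppose $d,d'\in D_0$ are adjacent. Some vertex $w$ is adjacent to exactly one of them, say $d$. By symmetry we may take $w\in D_1\cup D_2\cup D_3$. Then $d'dwu_2u_5$ is an induced $P_5$. Hence each $D_i$ is independent.

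If $d\in D_0$ and $d'\in D_3$ are non-adjacent, then $du_1u_5u_2d'$ is an induced $P_5$. So $D_0$ is complete to $D_3$. The pairs $(D_0,D_1)$ and $(D_0,D_2)$ are simple by Lemma 10(3), using $u_1$ and $u_6$. By symmetry every pair $(D_i,D_j)$ is simple, and the result follows from Lemma 8. ∎

**Theorem 12.** *The $(P_5,W_4)$-free atoms that have no true twins and contain an induced $C_5$ have bounded clique-width.*

*Proof.* Let $G$ be such an atom, and let $C=v_1v_2v_3v_4v_5$ be an induced cycle, with indices modulo 5. We use rotations and reflections of $C$ freely, and usually prove a claim for one index only.

If the neighbourhood of $w$ on $C$ is $\{v_1\}$ or $\{v_5,v_1\}$, then $wv_1v_2v_3v_4$ is an induced $P_5$. So the vertices outside $C$ fall into the following *classes*.

| Class | Neighbours on $C$ |
|---|---|
| $T$ | none |
| $B_i$ | $v_{i-1},v_{i+1}$ |
| $A_i$ | $v_{i-1},v_i,v_{i+1}$ |
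| $X_i$ | $v_i,v_{i+2},v_{i-2}$ |
| $Y_i$ | all except $v_i$ |
| $Z$ | all |

We also put $v_i$ in $A_i$. Let $X=\bigcup X_i$ and $Y=\bigcup Y_i$. Claims 1–5 determine most adjacencies between the classes.

**Claim 1.** *The set $Q_i=A_i\cup Y_{i-2}\cup Y_{i+2}\cup Z$ is a clique. The set $R_i=B_i\cup X_{i-1}\cup X_{i+1}\cup Y_i$ is $P_3$-free and anti-complete to $Q_i$.*

The common neighbourhood of $v_{i-1}$ and $v_{i+1}$ is $Q_i\cup R_i$. It is a disjoint union of cliques by Lemma 10(1), and $Q_i$ is the clique containing $v_i$. This proves the claim.

It follows that $Y_i$ is a clique, complete to $Y_{i\pm1}$ and anti-complete to $Y_{i\pm2}$. Also, $X_i$ is $P_3$-free and anti-complete to $Z\cup(Y\setminus Y_i)$. Finally, $Z$ is both complete and anti-complete to each $Y_i$, so $Y=\emptyset$ or $Z=\emptyset$.

**Claim 2.** *The statements in the following table hold.*

In each row, a counterexample gives the induced $P_5$ shown.

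| | Statement | Vertices | Induced $P_5$ |
|---|---|---|---|
| (a) | $A_i\cup B_i$ is complete to $A_{i\pm1}\cup B_{i\pm1}$ | $a\in A_1\cup B_1$, $a'\in A_2\cup B_2$ | $av_5v_4v_3a'$ |
| (b) | $X_i$ is complete to $A_i\cup B_i$ | $x\in X_1$, $a\in A_1\cup B_1$ | $xv_3v_2av_5$ |
| (c) | $X_i$ is complete to $A_{i\pm2}$ | $x\in X_1$, $a\in A_4$ | $v_2v_1xv_4a$ |
| (d) | $X_i$ is complete to $X_{i\pm1}$ | $x\in X_1$, $x'\in X_2$ | $v_5x'v_2v_3x$ |
| (e) | $B_i$ is anti-complete to $A_{i\pm2}$ | $b\in B_1$, $a\in A_3$ | $v_1v_5bav_3$ |
| (f) | $B_i$ is complete to $Y_{i\pm1}$ | $b\in B_1$, $y\in Y_2$ | $bv_2v_1yv_4$ |
| (g) | $T$ is anti-complete to $A_i\cup B_i$ | $t\in T$, $a\in A_1\cup B_1$ | $tav_2v_3v_4$ |
| (h) | If $X_i\ne\emptyset$, then $Y_{i\pm2}=\emptyset$ | $x\in X_1$, $y\in Y_3$ | $v_5yv_2v_3x$ |

**Claim 3.** *If $X_i$ and $X_{i+1}$ are both non-empty, then their union is a clique and is anti-complete to $Y$.*

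Let $x'\in X_2$. Two non-adjacent vertices of $X_1$ would have the induced path $x'v_4v_3$ in their common neighbourhood. If $x\in X_1$ is adjacent to $y\in Y_1$, then the non-adjacent vertices $x'$ and $y$ have the induced path $xv_4v_5$ in their common neighbourhood. Both contradict Lemma 10(1). The claim follows by symmetry and Claims 1 and 2(d).

**Claim 4.** *Given two of the four classes in $R_i$, at most one component of $G[R_i]$ meets both. In particular, they form a simple pair.*

Some $v\in V(C)$ is complete to one of the two classes and anti-complete to the other. Two components meeting both classes would give an induced $P_5$ with middle vertex $v$.

**Claim 5.** *Each $B_i$ is independent, and $(B_i,B_{i+2})$ is simple.*

Suppose $b,b'\in B_1$ are adjacent. Some vertex $w$ is adjacent to exactly one of them, say $b$. By Claims 1 and 2, $w$ lies in $B_3\cup X_4$ or in $B_4\cup X_3$. Then $b'bwv_4v_3$ or $b'bwv_3v_4$, respectively, is an induced $P_5$. So $B_1$ is independent. The pair $(B_1,B_3)$ is simple by Lemma 10(3), using $v_2$ and $v_5$.

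By Claims 1, 2, 4 and 5, every pair of distinct classes is simple, except possibly
$$(A_i,A_{i\pm2}),\quad (A_i,Y_{i\pm1}),\quad (X_i,Y_i),\quad (X_i,B_{i\pm2}),\quad (T,X_i),\quad (T,Y_i),\quad (T,Z). \tag{$*$}$$

We next identify the first two kinds of piece. Let $U=A_1\cup\cdots\cup A_5\cup Y\cup Z$.

**Claim 6.** *$G[U]$ is $3P_1$-free, and so has bounded clique-width.*

Suppose $U$ contains an independent triple. It contains no vertex of $Z$, since such a vertex is adjacent to all other vertices of $U$. It has at most two vertices in $\bigcup A_i$ and at most two in $Y$. Recall that $A_i$ is complete to $Y_{i\pm2}$. Up to symmetry, there are therefore two cases.

- The triple is $a\in A_1$, $a'\in A_3$, $y\in Y_2$. Then $yv_5av_2a'$ is an induced $P_5$.
- The triple is $y\in Y_1$, $y'\in Y_3$, $a\in A_2$. Then $yv_3av_1y'$ is an induced $P_5$.

So $G[U]$ is $3P_1$-free, and Lemma 7 applies.

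Let $X_i^*$ be the set of vertices of $X_i$ with a non-neighbour in $Y_i$. Let $Y_i^*$ be the set of vertices of $Y_i$ with a non-neighbour in $X_i$.

**Claim 7.** *The set $Y_i^*$ is complete to $A_{i\pm1}$, and $G[X_i\cup Y_i]$ has bounded clique-width.*

Let $x\in X_1$ and $y\in Y_1$ be non-adjacent. If $a\in A_2$ is not adjacent to $y$, then $av_1xv_4y$ is an induced $P_5$. This proves the first statement.

For $x\in X_1$, put $N'(x)=Y_1\setminus N(x)$. If $x,x'\in X_1$ are non-adjacent, then $N'(x)$ and $N'(x')$ are equal or disjoint, by Lemma 10(2) with $u=v_1$. If $x,x'$ are adjacent, then these sets are nested, since otherwise we get an induced $C_4$ complete to $v_3$.

Suppose $N'(x)\cap N'(x')\neq\emptyset$, where $x$ and $x'$ lie in different components $H$ and $H'$ of $G[X_1]$. Then $N'(x)=N'(x')$. Any non-empty set $N'(x'')$ with $x''\in H$ is nested with $N'(x)$, so it meets $N'(x')$ and hence equals it. The same holds for $H'$.

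Now complement $Y_1$, and apply a bipartite complementation between $X_1$ and $Y_1$. Consider a component of the resulting graph. If it contains at most one component of $G[X_1]$, it is a split graph with nested neighbourhoods, and so is $P_4$-free. Otherwise all its non-empty sets $N'(x)$ are equal, and one bipartite complementation turns it into a disjoint union of cliques. The claim follows from Facts 2 and 3 and Lemma 6.

We now study $T$. By Claim 2(g), all neighbours of $T$ outside $T$ lie in $X\cup Y\cup Z$.

**Claim 8.** *Let $t\in T$.*

- (a) *If $x\in X_i$ and $w\in X_{i\pm2}\cup Y_i$ are non-adjacent, then $t$ is adjacent to both or to neither.*
- (b) *If $t$ has a neighbour in $X_i$, then $t$ is complete to $Y_{i\pm1}\cup Z$.*
- (c) *The vertex $t$ does not have neighbours in both $Y_i$ and $Y_{i+2}$.*

Let $x\in X_1$. For (a) with $w\in X_3$, we may assume by symmetry that $t$ is adjacent only to $x$, and then $txv_4v_5w$ is an induced $P_5$. For (a) with $w\in Y_1$, a counterexample gives $txv_1v_2w$ or $twv_2v_1x$. For (b), a non-neighbour $w\in Y_2\cup Z$ of $t$ gives $txv_3wv_5$. For (c), neighbours $y\in Y_1$ and $y'\in Y_3$ give $v_1y'tyv_3$.

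**Claim 9.** *The set $T$ is independent and complete to $Z$, and every vertex of $T$ has two non-adjacent neighbours. Moreover, if $t,t'\in T$, $k\in N(t)\setminus N(t')$ and $k'\in N(t')\setminus N(t)$, then $k$ and $k'$ are adjacent.*

Let $M$ be a component of $G[T]$, and let $N(M)$ be the set of vertices outside $M$ with a neighbour in $M$. Each $w\in X\cup Y$ has a neighbour $v$ and a non-neighbour $v'$ that are consecutive on $C$. If $w$ were mixed on $M$, some edge $tt'$ of $M$ would give an induced path $t'twvv'$. So $N(M)\setminus Z$ is complete to $M$.

By Claims 1 and 8(c), the set $N(M)\cap(Y\cup Z)$ is a clique. Since $G$ is an atom, $N(M)$ is not a clique, so it meets $X$. By Claim 8(b), $Z$ is complete to $M$. Hence all of $N(M)$ is complete to $M$, and Lemma 10(1) shows that $M$ is a clique. As there are no true twins, $|M|=1$.

For the last statement, $k$ and $k'$ each have at least three neighbours on $C$, so they have a common neighbour $v$ there. If they were non-adjacent, $tkvk't'$ would be an induced $P_5$.

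**Claim 10.** *Let $k$ be a neighbour of $t\in T$. Suppose that $k\in Y$, or that $k\in X_i$ has a neighbour $\tilde k\in X_i\setminus N(t)$. Then some other neighbour of $t$ is non-adjacent to $k$.*

Suppose not, and take non-adjacent neighbours $w,w'$ of $t$. Then $k$ is adjacent to both. By Lemma 10(1), $k$ is non-adjacent to every common neighbour $v$ of $w$ and $w'$ on $C$, since otherwise $tkv$ is an induced path.

By Claims 1, 2(d) and 2(h), the vertices $w,w'$ have at least three common neighbours on $C$, with two exceptions:

- one lies in $X_j$ and the other in $Y_j$, and their common neighbours are $v_{j+2},v_{j-2}$;
- one lies in $X_{j-1}$ and the other in $X_{j+1}$, and their common neighbours are $v_{j-1},v_{j+1}$.

So $k\notin Y$, and the second exception holds with $j=i$. By Claim 2(d), the induced path $tk\tilde k$ lies in the common neighbourhood of $w$ and $w'$. This contradicts Lemma 10(1).

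**Claim 11.** *The pairs $(T,Y_i)$ and $(T,X_i^*)$ are simple.*

Let $t\in T$ be mixed on $Y_1$, and let $y\in N(t)\cap Y_1$. By Claim 10, $t$ has another neighbour $x$ that is non-adjacent to $y$. Claims 1 and 8(c) exclude $x\in Y\cup Z$. Claim 2(h) excludes $x\in X_3\cup X_4$, and Claim 8(b) excludes $x\in X_2\cup X_5$. So $x\in X_1$. We have
$$N(t)\cap Y_1=Y_1\setminus N(x).$$
Indeed, Claim 8(a) gives the inclusion $\supseteq$. A common neighbour $y''\in Y_1$ of $t$ and $x$ would give the induced path $ty''v_3$ in $N(x)\cap N(y)$.

Let $t'$ also be mixed on $Y_1$, with corresponding vertex $x'$. Suppose that some $y\in Y_1$ is adjacent to $t$ but not to $t'$, and choose $y'\in N(t')\cap Y_1$. Then $y$ is adjacent to $x'$ but not to $x$, and $y'$ is not adjacent to $x'$. Claim 8(a) shows first that $t'$ is not adjacent to $x$, and then that $y'$ is adjacent to $x$. Hence $t$ is not adjacent to $y'$, and so, by Claim 8(a), not to $x'$. By Claim 9, $x$ and $x'$ are adjacent. Now $xx'yy'$ is an induced $C_4$ complete to $v_3$, a contradiction.

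Thus the vertices of $T$ have at most three neighbourhoods in $Y_1$. By Claim 8(a), the neighbourhood in $Y_1$ determines the neighbourhood in $X_1^*$.

**Claim 12.** *There is at most one component of $G[X_i]$ on which some vertex of $T$ is mixed.*

Suppose $t$ is mixed on a component $H$ of $G[X_1]$, with neighbour $h$ and non-neighbour $\tilde h$. Suppose $t'$ is mixed on another component $H'$, with neighbour $h'$ and non-neighbour $\tilde h'$. No vertex of $T$ is mixed on both components, since it would be the middle vertex of an induced $P_5$.

Suppose $t$ is complete to $H'$. If $t'$ is complete to $H$, then $\tilde h$ and $\tilde h'$ contradict Claim 9. If $t'$ is anti-complete to $H$, then $t'h'th\tilde h$ is an induced $P_5$. So $t$ is anti-complete to $H'$, and likewise $t'$ is anti-complete to $H$. Now $h$ and $h'$ contradict Claim 9.

We divide $X_i$ according to the class with which each vertex interacts:

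- $X_i^+$ consists of the vertices of $X_i$ that are mixed on $B_{i+2}$;
- $X_i^-$ consists of those mixed on $B_{i-2}$;
- $X_i^T$ consists of the vertices of $X_i\setminus X_i^*$ with a neighbour in $T$;
- $X_i^0$ consists of the remaining vertices of $X_i$.

**Claim 13.** *These four sets partition $X_i$, and $X_i^*\subseteq X_i^0$.*

Let $x\in X_1$ and $b\in B_3$.

- If $x$ has a non-neighbour $y\in Y_1$, then $x$ is not adjacent to $b$, because of the path $v_5yv_2bx$.
- If $x$ has a neighbour $t\in T$, then $x$ is adjacent to $b$, because of the path $txv_1v_2b$.
- If $x$ is not adjacent to $b$, then $x$ is adjacent to every $b'\in B_4$, because of the path $xv_1v_2bb'$.

The claim follows from these statements and their mirror images.

**Claim 14.** *The sets $X_i^+$ and $X_i^-$ are cliques, and the graphs $G[X_i^+\cup B_{i+2}]$ and $G[X_i^-\cup B_{i-2}]$ have bounded clique-width. No vertex of $B_j$ has neighbours in both $X_{j-2}$ and $X_{j+2}$.*

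Let $b\in B_3$, and apply Lemma 10(1) to $b$ and $v_3$. Their common neighbour $v_4$ is complete to $X_1$, so $N(b)\cap X_1$ is a clique. If $b$ had neighbours $x\in X_1$ and $x'\in X_5$, then $x'xv_4$ would be an induced path in their common neighbourhood. This proves the last statement.

If $b,b'\in B_3$ had neighbours $x,x'$ in different components of $G[X_1]$, then $bxv_1x'b'$ would be an induced $P_5$. So $X_1^+$ lies in one component and is a clique. By Lemma 10(2) with $u=v_2$, the split graph $G[X_1^+\cup B_3]$ satisfies the hypothesis of Lemma 9.

**Claim 15.** *Any two of $X_i^+,X_i^-,X_i^T,X_i^0$ form a simple pair.*

The set $X_i$ is $P_3$-free, and each of $X_i^+$ and $X_i^-$ lies in one of its components. So only $(X_i^T,X_i^0)$ needs an argument.

Suppose a component of $G[X_1]$ contains $x\in X_1^T$ and $\tilde x\in X_1^0$, and let $t\in T$ be adjacent to $x$. If $t$ is adjacent to $\tilde x$, then $\tilde x\in X_1^*$, so $\tilde x$ has a non-neighbour $y\in Y_1$. By Claim 8(a), $t$ is adjacent to $y$. Since $x\notin X_1^*$, the induced path $txv_3$ then lies in $N(\tilde x)\cap N(y)$, which is impossible. So $t$ is mixed on this component. By Claim 12, at most one component meets both sets.

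**Claim 16.** *The graph $G[T\cup X_1^T\cup\cdots\cup X_5^T]$ has bounded clique-width.*

Let $J$ be the set of indices $i$ such that some vertex of $T$ is mixed on $X_i^T$. For $i\notin J$, the set $X_i^T$ is $P_3$-free and forms a simple pair with $T$ and with each other $X_j^T$. By Lemma 8 we may ignore these sets, and we may assume $J\neq\emptyset$. We define a clique $K$ and a set $L$.

*Suppose $|J|\ge2$.* We show that $X_i\cup X_j$ is a clique for distinct $i,j\in J$. For consecutive indices this is Claim 3, so let $i=1$ and $j=3$. Some $t\in T$ has a neighbour $x$ and a non-neighbour $\tilde x$ in $X_1$. By Claim 8(a), every vertex of $X_3$ is adjacent to $x$ or $\tilde x$. Hence $X_3$ lies in the unique component of $G[R_2]$ that meets both $X_1$ and $X_3$ (Claim 4). By symmetry, so does $X_1$. We put $K=\bigcup_{i\in J}X_i^T$ and $L=\emptyset$.

*Suppose $J=\{i\}$.* Let $H$ be the component of $G[X_i]$ on which some vertex of $T$ is mixed, or let $H=\emptyset$ if there is none (Claim 12). We put $K=X_i^T\cap H$ and $L=X_i^T\setminus H$.

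In both cases $K$ is anti-complete to $L$. Let $T_0$ be the set of vertices of $T$ that are mixed on $K\cap X_i$ for some $i$, and let $T_1=T\setminus T_0$. The pair $(T_1,K)$ is simple.

We first show that every $t\in T_0$ has a neighbour that is anti-complete to $K$. Say $t$ has a neighbour $k$ and a non-neighbour $\tilde k$ in $K\cap X_1$. By Claim 10, $t$ has another neighbour $w$ that is non-adjacent to $k$. Since $k\notin X_1^*$, we have $w\notin Y_1$. Claims 2(d) and 2(h) give $w\notin X_2\cup X_5\cup Y_3\cup Y_4$. If $w\in X_3\cup X_4$, then $w$ is also non-adjacent to $\tilde k$ by Claim 1, which contradicts Claim 8(a). Two possibilities remain.

- If $w\in X_1$, then $X_1$ is not a clique. So $J=\{1\}$ and $w\notin H$.
- If $w\in Y_2\cup Y_5\cup Z$, then $w$ is anti-complete to $X$ by Claims 1 and 3.

In either case $w$ is anti-complete to $K$.

Now let $t,t'\in T_0$ have a common non-neighbour in $K$, and suppose $k\in K$ is adjacent to $t$ but not to $t'$. Take a neighbour $w$ of $t'$ that is anti-complete to $K$. By Claim 9, $w$ is also adjacent to $t$. This contradicts Lemma 10(2) with $u=w$. Therefore Lemma 9 applies, and $G[T_0\cup K]$ has bounded clique-width.

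Each component of $G[L]$ consists of true twins of $G[T\cup L]$. Keeping one vertex from each leaves a bipartite graph, which is $2P_2$-free by Claim 9. By Lemma 6, $G[T\cup L]$ has bounded clique-width.

If all vertices of $T_0$ have the same neighbourhood in $K$, then $(T,K)$ is simple, and we apply Lemma 8 to $K$ and $T\cup L$. Otherwise, consider any $t,t'\in T_0$ with different neighbourhoods in $K$. Their sets of non-neighbours in $K$ are non-empty and disjoint, so each has a neighbour in $K$ that the other lacks. By Claim 9, they have the same neighbourhood in $L$. It follows that all vertices of $T_0$ have the same neighbourhood in $L$. We then apply Lemma 8 to $T_0\cup K$ and $T_1\cup L$. This proves Claim 16.

It remains to assemble the pieces. Let $B_j^-$ be the set of vertices of $B_j$ with a neighbour in $X_{j-2}$, and let $B_j^+=B_j\setminus B_j^-$. Partition $V(G)$ into the following 17 sets, where $1\le i\le5$:
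$$U\setminus\bigcup_j Y_j^*,\qquad X_i^0\cup Y_i^*,\qquad X_i^+\cup B_{i+2}^-,\qquad X_i^-\cup B_{i-2}^+,\qquad T\cup\bigcup_j X_j^T.$$
Each induces a graph of bounded clique-width, by Claims 6, 7, 14 and 16.

We check that every two of these sets form a simple pair. The classes divided between different sets are the cliques $Y_i$, the independent sets $B_i$, and the sets $X_i$, which are covered by Claim 15. So only the pairs in $(*)$ remain.

- All the sets $A_i$ and $Y_i\setminus Y_i^*$ lie in the first set, and $Y_i^*$ is complete to $A_{i\pm1}$ by Claim 7.
- Every non-edge between $X_i$ and $Y_i$ lies within $X_i^0\cup Y_i^*$, by Claim 13.
- No vertex of $X_i\setminus X_i^+$ is mixed on $B_{i+2}$, and $X_i$ is anti-complete to $B_{i+2}^+$.
- No vertex of $X_i\setminus X_i^-$ is mixed on $B_{i-2}$, and $X_i$ is anti-complete to $B_{i-2}^-$ by Claim 14.
- The set $T$ forms simple pairs with $Z$, $Y_i$ and $X_i^*$ by Claims 9 and 11. It is anti-complete to $X_i\setminus(X_i^*\cup X_i^T)$.

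Lemma 8 completes the proof. ∎

## 4 Completing the Proofs of Theorems 3–5

**Theorem 4 (restated).** *The class of imperfect $(P_5,W_4)$-free atoms has bounded clique-width.*

*Proof.* Let $G$ be such an atom. Every cycle of length at least 6 contains an induced $P_5$, and the complement of every cycle of length at least 8 contains an induced $W_4$. By the Strong Perfect Graph Theorem, $G$ contains an induced $C_5$ or $\overline{C_7}$.

Suppose $x,x'$ are true twins. If $S$ were a clique cut-set of $G-x$, then $S\cup\{x\}$ (when $x'\in S$) or $S$ (otherwise) would be a clique cut-set of $G$. So $G-x$ is an atom. It still contains an induced $C_5$ or $\overline{C_7}$, since these graphs have no true twins. By Lemma 6, we may therefore assume that $G$ has no true twins. Now apply Theorem 12 if $G$ contains an induced $C_5$, and Theorem 11 otherwise. ∎

**Theorem 3 (restated).** *Colouring is polynomial-time solvable for $(P_5,W_4)$-free graphs, and hence for $(2P_2,W_4)$-free graphs.*

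*Proof.* Tarjan's decomposition [21] finds, in polynomial time, at most $|V(G)|$ induced atoms of $G$ whose largest chromatic number is $\chi(G)$. We test each atom for an induced $C_5$ or $\overline{C_7}$ by brute force. If it has neither, it is perfect, and its chromatic number can be found in polynomial time [10]. Otherwise its clique-width is bounded by Theorem 4. We then compute an expression with a bounded number of labels [20], and from it the chromatic number [14], in polynomial time. Finally, $2P_2$ is an induced subgraph of $P_5$. ∎

**Theorem 5 (restated).** *The $(P_2+P_3,W_4)$-free atoms and the $(3P_2,C_4)$-free atoms have unbounded clique-width.*

*Proof.* The 1-subdivisions of the graphs $K_n$ have unbounded clique-width, and so do those of the graphs $K_{n,n}$, since both families contain all 1-subdivided walls as induced subgraphs [17]. We also use that split graphs are $(2P_2,C_4)$-free.

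For the first class, take a clique $K$ of size $n\ge5$. For each pair of vertices of $K$, add a vertex adjacent to all of $K$ except that pair. These new vertices form an independent set $I$. Add a vertex $z$ with $N(z)=I$.

An induced $C_4$ contains $z$ and a vertex of $I$. These have no common neighbour, so the graph is $W_4$-free. An induced $P_2+P_3$ also contains $z$. The component not containing $z$ lies in $K$, so it is the $P_2$, and the $P_3$ consists of $z$ and two vertices of $I$. But two vertices of $I$ have at most one common non-neighbour in $K$, a contradiction.

A clique contains at most one vertex of $I$. After deleting a clique that avoids $z$, every remaining vertex has distance at most 2 from $z$. A clique containing $z$ avoids $K$, and every vertex of $I$ has a neighbour in $K$. So the graph is an atom. Deleting $z$, complementing $K$ and complementing between $K$ and $I$ gives the 1-subdivision of $K_n$. Facts 1–3 show that the clique-width is unbounded.

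For the second class, take a clique $K=\{1,\ldots,n\}^2$ with $n\ge2$. Add an independent set with one vertex for each row and one for each column, each adjacent to the elements of its row or column. Add adjacent vertices $z_1,z_2$, with $z_1$ complete to the row vertices and $z_2$ complete to the column vertices.

Every edge meets one of the cliques $K$ and $\{z_1,z_2\}$, so the graph is $3P_2$-free. An induced $C_4$ would contain some $z_j$. However, every non-neighbour of $z_j$ has exactly one neighbour in $N(z_j)$, so the graph is $C_4$-free.

After deleting a clique that avoids $z_1$ and $z_2$, every remaining vertex is still connected to them. After deleting a clique that contains one of them, every remaining vertex is still connected to $K$. So the graph is an atom. Deleting $z_1,z_2$ and complementing $K$ gives the 1-subdivision of $K_{n,n}$, and Facts 1 and 2 apply. ∎

## 5 Future Work

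For two connected forbidden graphs on at most five vertices, we leave open the complexity of Colouring for $(P_5,K_{2,3})$-free graphs and for $(P_5,\overline{2P_1+K_3})$-free graphs. Both classes contain all $3P_1$-free graphs, so Lemma 7 has no analogue for them. A solution would probably have to combine structural arguments with matching algorithms.

We have not determined whether the *perfect* $(P_5,W_4)$-free atoms have bounded clique-width, since our algorithm does not need this. By Theorem 4, a positive answer would settle two further cases of [6], namely $(P_5,W_4)$ and $(2P_2,W_4)$.
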